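# A rank condition for generalized synchronization without flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flat control law can turn a response system into a smooth copy of a structurally different drive. This is type I, the strongest type in the taxonomy of Letellier, Minati, Sendiña-Nadal and Leyva. Flatness is, however, an exceptional property, and we replace it with a condition that is both necessary and sufficient. A response can reach type I with every drive observable of order $n$, slowed down if needed, if and only if it has a stabilizable equilibrium of Kalman rank at least $n$. The equivalence holds for local and for global synchronization. At full rank the drive keeps its natural speed. The general construction has a small amplitude, and we remove this restriction in two cases. One of them gives global type-I synchronization, at any amplitude and with a single actuator, for the Sprott A, Hénon-Heiles and Lorenz systems.

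## I. Introduction

The synchronization of two copies of a chaotic system [1] was soon extended to systems with different equations. In this generalized synchronization, the response state becomes a function $G$ of the drive state [2]. It can be detected with a replica of the response [3], and it was first graded as weak or strong according to the regularity of $G$ [4]. Letellier *et al.* [5] refined this grading into four types. In type I, the Lissajous curve between the measured variables is straight, $G$ is single-valued, the embedding dimension is that of the drive, and the first-return maps are conjugate. They obtained it with a flat control law [6,7], an approach since extended to networks [8].

That approach requires a flat response. The Sprott A system was therefore excluded as a response in Ref. [5], and the Hénon-Heiles system was given two actuators. We ask which responses can reach type I when any smooth coupling is allowed.

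Let the drive and the response be
$$\dot{\mathbf x}=\delta X(\mathbf x),\qquad \dot{\mathbf z}=f(\mathbf z)+g(\mathbf z)u,\tag{1}$$
with $\mathbf x\in\mathbb R^{d_{\rm d}}$ and $\mathbf z\in\mathbb R^d$. The signal $u$ has one component per actuator, and all data are $C^\infty$. The factor $\delta\in(0,1]$ is a time renormalization of the kind mentioned in Ref. [5], with $\delta=1$ at natural speed. The drive evolves in a compact forward-invariant set $\mathcal K$ and is measured by a scalar sensor $h$.

A $C^1$ map defined near $\mathcal K$ *embeds* $\mathcal K$ if it is injective on $\mathcal K$ and has an injective differential at each point of $\mathcal K$. The drive is *observable of order $n$* if
$$J_n=(h,Lh,\dots,L^{n-1}h)$$
embeds $\mathcal K$, where $L$ is the Lie derivative along $X$. It is then observable of every higher order. Global observability, as used in Ref. [5], gives $n=d_{\rm d}$. Generic flows and sensors on a compact manifold of dimension $d_{\rm d}$ give $n=2d_{\rm d}+1$ [9].

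A coupling is a smooth function $u=k(\mathbf z,\mathbf x)$. We say that it gives *type-I synchronization* if there are a $C^1$ map $G$ embedding $\mathcal K$, a smooth response sensor $h_{\rm r}$ and a constant $\varepsilon>0$ such that, for every drive trajectory in $\mathcal K$:

- **(a)** $G(\mathbf x(t))$ is a trajectory of the coupled response.
- **(b)** $|\mathbf z(t)-G(\mathbf x(t))|\le Ce^{-at}|\mathbf z(0)-G(\mathbf x(0))|$ whenever the initial distance is below some $r_0$. The positive constants $C,a,r_0$ do not depend on the trajectory.
- **(c)** $h_{\rm r}(G(\mathbf x(t)))=\varepsilon h(\mathbf x(t))$.

The synchronization is *global* if, in addition, $\mathbf z(t)-G(\mathbf x(t))\to0$ for every $\mathbf z(0)$. These conditions are an exact form of the criteria of Ref. [5]. By (c), the Lissajous curve has zero thickness. By (a), $G$ conjugates the flows, and hence the first-return maps on corresponding sections. By (b), the replica test succeeds.

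For a globally flat response, the sensor and its first $d-1$ derivatives form global coordinates $\Phi$. The exact flat law makes the output error obey a stable linear equation, so that $G=\Phi^{-1}\circ J_d$ for $\delta=1$. It thus gives type I for every drive observable of order $d$. This is the result that we extend.

An *equilibrium* of the response is a pair with $f(\mathbf z^*)+g(\mathbf z^*)u^*=0$. Let $A$ be the Jacobian of $f+gu^*$ at $\mathbf z^*$ and let $B=g(\mathbf z^*)$. The *Kalman rank* of the equilibrium is
$$m=\operatorname{rank}\,(B,AB,\dots,A^{d-1}B).$$
The equilibrium is *stabilizable* if some smooth feedback $k_0(\mathbf z)$ with $k_0(\mathbf z^*)=u^*$ makes $A+B\,Dk_0(\mathbf z^*)$ Hurwitz. It is *globally stabilizable* if this feedback can also make every trajectory tend to $\mathbf z^*$.

**Theorem 1.** *For any response and any $n\ge1$, the following are equivalent.*

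*(i) For every drive observable of order $n$, some $\delta$ and some coupling give type-I synchronization.*

*(ii) The response has a stabilizable equilibrium of Kalman rank $m\ge n$.*

*The equivalence also holds with "global" added in (i) and "globally" in (ii). Under (ii), the sensor $h_{\rm r}$ can be taken affine, and the coupling depends on the drive only through $h$ and $Lh$. If $m=d$, in particular if $n=d$, one can take $\delta=1$.*

Flatness can therefore be replaced with stabilizability and a rank test at one point. The copy of the drive built in the proof is small. Two further theorems give finite amplitudes, as summarized in Table I.

**Table I.** Conditions for type-I synchronization. The last column is the highest derivative of the drive signal used by the coupling.

| Result | Response | Drive speed | Amplitude | Basin | Derivative |
|---|---|---|---|---|---|
| Ref. [5] | globally flat | natural | any | global | $d$ |
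| Theorem 1 | condition (ii), also necessary | natural if $m=d$ | small | global if globally stabilizable | 1 |
| Theorem 2 | arc of equilibria of rank $d$ | slow | up to the length of the arc | local | 1 |
| Theorem 3 | folded form (2) | natural | any | global | $d$ |

Several earlier results are close to Theorem 1. Morgül [10] matched controllable systems in canonical form to chaotic models. Local output regulation [11] treats neutrally stable drives, and approximate linearization [12] gives approximate tracking for systems that are not flat. In observer theory and reservoir computing, the drive is embedded in a stable system built for that purpose [13,14]. In particular, Álvarez-López, Ortega and Rossmannek [15] give a Kalman-type criterion for a linear reservoir to embed the drive for generic sensors. They also characterize the drives that some contracting network embeds in dimension $2d_{\rm d}+1$. Here the response is a prescribed nonlinear system, possibly chaotic or conservative, and it may have the same dimension as the drive.

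Section II introduces the responses used as examples. Section III contains the proofs and applies them to these systems. Section IV concludes.

## II. The systems

We multiply $X$ and $h$ by a compactly supported smooth function equal to one near $\mathcal K$. This changes nothing along forward trajectories in $\mathcal K$. The flow $\varphi_t$ of $X$ is then complete, and
$$\|D\varphi_t\|\le e^{\ell|t|},\qquad \ell=\sup\|DX\|.$$
We use the standard fact that a map sufficiently $C^1$-close, near $\mathcal K$, to an embedding of $\mathcal K$ also embeds $\mathcal K$.

We call a single-actuator response *folded* if it has global coordinates $(w,\dots,w^{(r-1)},v,\dot v)$, with $r=1$ or $2$ and $d=r+2$, in which
$$w^{(r)}=Q(w)-v^2,\qquad \ddot v=a_0(\mathbf z)+a_1(\mathbf z)u.\tag{2}$$
Here $a_1$ never vanishes and $Q(w)\to+\infty$ as $w\to-\infty$. The differential embedding induced by $w$ is singular on $v=0$, and so is the flat law built on $w$.

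### A. The Sprott A system

We use the equations of Ref. [5],
$$\dot x=y+z,\qquad \dot y=-x+yz,\qquad \dot z=\alpha-x-\beta y^2,$$
with $\beta>0$.

*Actuator on $\dot x$.* The variable $w=z-y$ obeys $\dot w=\alpha-(1+\beta)y^2-wy$. Completing the square gives (2) with $r=1$ and
$$Q(w)=\alpha+\frac{w^2}{4(1+\beta)},\qquad v=\sqrt{1+\beta}\,\Big(y+\frac{w}{2(1+\beta)}\Big).$$
Since $\dot v$ equals $-\sqrt{1+\beta}\,x$ plus a function of $(y,z)$, the coordinates are global and $a_1=-\sqrt{1+\beta}$.

*Actuator on $\dot y$.* A single-input system is flat only if it is linearizable by static feedback [7,16]. In dimension three, this requires $g$ and $[g,f]$ to span an involutive distribution. Here $g=(0,1,0)$, $[g,f]=(1,z,-2\beta y)$ and $[g,[g,f]]=(0,0,-2\beta)$. Their determinant is $2\beta\ne0$, so the system is flat on no open set, whatever the sensor.

Its equilibria form the parabola $(\alpha-\beta s^2,s,-s)$. Along it, $\det(B,AB,A^2B)=1+4\beta^2s^2$, so the Kalman rank is three.

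The equilibrium $(\alpha,0,0)$ is globally stabilizable. To see this, set
$$\tilde x=x-\alpha,\qquad q=\frac1{1+\beta^2z^2},\qquad y_0=-q\tilde x,\qquad \chi=y-y_0,$$
and choose $u$ so that $\dot\chi=-\chi-\tilde x+\beta z(y+y_0)$. Since $|\beta zq|\le\frac12$, the function $V=\frac12(\tilde x^2+z^2+\chi^2)$ satisfies
$$\dot V=-q\tilde x^2(1+\beta zq)-\chi^2\le-\tfrac12q\tilde x^2-\chi^2 .$$
On an invariant set where $\tilde x=\chi=0$, we have $y=0$ and $z=\dot x=0$. LaSalle's principle [17] gives global convergence. The linearized closed loop has characteristic polynomial $s^3+2s^2+3s+1$, which is Hurwitz.

### B. The Hénon-Heiles system

With a single actuator, the equations are
$$\ddot x=-x-2xy+u,\qquad \ddot y=y^2-y-x^2 .$$
They already have the form (2), with $r=2$, $w=y$, $v=x$ and $Q(w)=w^2-w$.

### C. The Lorenz system

Consider
$$\dot x=\sigma(y-x),\qquad \dot y=Rx-y-xz+u,\qquad \dot z=xy-bz,$$
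with $0<b<2\sigma$. The classical combination $w=x^2/(2\sigma)-z$ obeys
$$\dot w=-bw-\Big(1-\frac b{2\sigma}\Big)x^2 .$$
The system is folded, with $r=1$, $Q(w)=-bw$ and $v=x\sqrt{1-b/(2\sigma)}$.

## III. Generalized synchronization

A response that is not flat cannot be transformed exactly into a chain of integrators. It can still be brought close to one by a rescaling. We first show that this is enough for an exact conjugacy.

### A. An observable system driving a perturbed chain of integrators

A prime denotes differentiation with respect to $\tau=\delta t$, so that $\mathbf x'=X(\mathbf x)$. For $\eta\in\mathbb R^m$, let $N\eta=(\eta_2,\dots,\eta_m,0)$ and $\mathbf e=(0,\dots,0,1)$. Consider a family of responses with state $\zeta=(\eta,\omega)$ and scalar input $\nu$:
$$\zeta'=(N\eta+\nu\mathbf e,\ H\omega)+R^0_\mu(\zeta)+\nu R^1_\mu(\zeta).\tag{3}$$
The component $\omega$ may be absent. For $\lambda>0$ we use the sensor
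$$\psi(\zeta)=\sum_{j=1}^m\binom{m-1}{j-1}\lambda^{1-j}\eta_j ,$$
and we determine $\nu$ from the requirement
$$(\psi-h)'=-\lambda(\psi-h).\tag{4}$$

The following lemma combines the high-gain filtering of observer theory [13] with the persistence of attracting invariant graphs [18].

**Lemma.** *Let the drive be observable of order $m$, and let the eigenvalues of $H$ have real parts below $-\ell$. Let $\Omega$ be a compact set whose interior contains the convex hull of $J_m(\mathbb R^{d_{\rm d}})\times\{0\}$. Suppose that the smooth remainders $R^0_\mu,R^1_\mu$ tend to zero in $C^2$ on a neighborhood of $\Omega$ as $\mu\to0$.*

*Fix $\lambda$ above a threshold that depends only on the drive and on $m$. For small $\mu$, Eq. (4) defines a smooth law $\nu(\zeta,\mathbf x)$ near $\Omega$. There is a $C^1$ map $E$ that embeds $\mathcal K$ and satisfies $\psi\circ E=h$. Its graph is invariant, is locally exponentially attracting as in (b), and attracts every solution that stays in $\Omega$. Taking $\lambda$ large and then $\mu$ small makes $E$ arbitrarily $C^1$-close to $(J_m,0)$.*

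*Proof.* We start without the remainders. Then $\psi=(1+\lambda^{-1}d/d\tau)^{m-1}\eta_1$, and (4) gives
$$\nu_0=\lambda^{m-1}\big[Lh+\lambda h-\lambda\psi(\eta)-\psi(N\eta)\big].$$
The closed loop is $\zeta'=\mathsf A\zeta+\mathsf b(\mathbf x)$, with $\mathsf b=(\lambda^{m-1}(Lh+\lambda h)\mathbf e,0)$. The matrix $\mathsf A$ is block diagonal. Its blocks are the companion matrix of $(s+\lambda)^m$ and $H$. For $\lambda>\ell$, there are therefore $M$ and $a>\ell$ with $\|e^{\mathsf At}\|\le Me^{-at}$ for $t\ge0$.

For $m\ge2$, define
$$E_0(\mathbf x)=\left(\int_0^\infty\frac{s^{m-2}e^{-s}}{(m-2)!}\,J_m(\varphi_{-s/\lambda}\mathbf x)\,ds,\ 0\right).$$
For $m=1$, let $E_0=(h,0)$. Along a drive trajectory, the first component $\eta_1$ of $E_0$ is the bounded solution of $(1+\lambda^{-1}d/d\tau)^{m-1}\eta_1=h$, and the next components are its successive derivatives. The graph of $E_0$ is thus invariant.

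For $\lambda\ge2\ell$, the $\mathbf x$-derivative of the integrand is bounded by a constant times $s^{m-2}e^{-s/2}$. Dominated convergence gives $E_0\to(J_m,0)$ in $C^1$ as $\lambda\to\infty$. We fix $\lambda>2\ell$ so large that $E_0$ embeds $\mathcal K$. As an average, $E_0$ takes its values in the compact convex hull named in the lemma.

We now restore the remainders. The coefficient of $\nu$ in (4) is $\lambda^{1-m}+\psi(R^1_\mu)$, which is nonzero for small $\mu$. Hence $\nu$ is smooth, and $\nu-\nu_0\to0$ in $C^2$ near $\Omega$, uniformly in $\mathbf x$. The closed loop becomes
$$\zeta'=\mathsf A\zeta+\mathsf b(\mathbf x)+\mathsf R(\zeta,\mathbf x).\tag{5}$$
Multiply $\mathsf R$ by a fixed cutoff in $\zeta$ equal to one on $\Omega$. Then $\mathsf R$ and its first two derivatives are bounded everywhere by a number $\kappa$ that tends to zero with $\mu$.

Consider the operator
$$\mathcal IU(\mathbf x)=\int_0^\infty e^{\mathsf At}U(\varphi_{-t}\mathbf x)\,dt .$$
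In the supremum norm, $\|\mathcal IU\|\le c\|U\|$ and $\|D\mathcal IU\|\le c\|DU\|$, where $c=M/(a-\ell)$. Bounded solutions of the linear equation are unique, so $E_0=\mathcal I\mathsf b$.

Assume $c\kappa\le\frac12$ and iterate $E_{j+1}=E_0+\mathcal I[\mathsf R(E_j(\cdot),\cdot)]$. By induction,
$$\|E_{j+1}-E_j\|\le(c\kappa)^{j+1},\qquad \|DE_j\|\le C_0:=2\|DE_0\|+1 .$$
The chain rule then gives
$$\|DE_{j+1}-DE_j\|\le c\kappa\|DE_j-DE_{j-1}\|+c\kappa(1+C_0)\|E_j-E_{j-1}\| .$$
These differences are summable. The iterates converge in $C^1$ to a fixed point $E$, with $\|E-E_0\|\le c\kappa$ and $\|DE-DE_0\|\le c\kappa(1+C_0)$. For small $\mu$, the map $E$ embeds $\mathcal K$, and its values stay at a positive distance from the complement of $\Omega$.

By variation of constants, $E(\varphi_\tau\mathbf x)$ solves (5). By Gronwall's inequality, the distance between two solutions of (5) with the same drive is at most $Me^{-(a-M\kappa)\tau}$ times its initial value, and $a-M\kappa>0$. The cutoff has no effect on solutions that start near the graph or stay in $\Omega$. This proves both attraction statements.

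Finally, along the graph, $\psi-h$ is bounded for all $\tau\in\mathbb R$ and solves (4). It therefore vanishes. ∎

### B. An observable system driving a stabilizable one

We prove that (ii) implies (i) in Theorem 1. After translating $\mathbf z$ and $u$, we may assume $\mathbf z^*=0$ and $u^*=0$.

*Linear coordinates.* In the Kalman decomposition,
$$A=\begin{pmatrix}A_{11}&A_{12}\\0&A_{22}\end{pmatrix},\qquad B=\begin{pmatrix}B_1\\0\end{pmatrix},$$
the pair $(A_{11},B_1)$ is controllable and has dimension $m$. Stabilizability makes $A_{22}$ Hurwitz.

Heymann's lemma [19] states that a controllable pair becomes controllable from a single input direction after a linear feedback. A further feedback and a change of basis turn this single-input pair into $(N,\mathbf e)$. Since $N$ and $A_{22}$ have disjoint spectra, the equation $NZ-ZA_{22}=A_{12}$ has a solution. Adding $Z$ times the second block of coordinates to the first block removes $A_{12}$. We obtain a matrix $F$, an input direction $\hat u$ and linear coordinates in which
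$$A+BF=\operatorname{diag}(N,A_{22}),\qquad B\hat u=(\mathbf e,0).$$

*Local coupling.* Choose $\delta$ so that the eigenvalues of $H=A_{22}/\delta$ have real parts below $-\ell$. If $m=d$, there is no such block and we take $\delta=1$. Put
$$\mathbf z=\varepsilon T\zeta,\qquad T=\operatorname{diag}(1,\delta,\dots,\delta^{m-1},I_{d-m}),\qquad u=F\mathbf z+\varepsilon\delta^m\nu\,\hat u .$$
Then
$$\zeta'=\frac1{\varepsilon\delta}T^{-1}\Big[f(\varepsilon T\zeta)+\varepsilon\,g(\varepsilon T\zeta)\big(FT\zeta+\delta^m\nu\hat u\big)\Big].$$
By Taylor's formula, this has the form (3), with remainders that are $O(\varepsilon)$ in $C^2$ on every compact set.

The drive is observable of order $m$ because $m\ge n$. The lemma therefore applies with $\mu=\varepsilon$ and with $\Omega$ any sufficiently large ball. It gives (a)–(c) for $G=\varepsilon TE$ and the linear sensor $h_{\rm r}(\mathbf z)=\psi(T^{-1}\mathbf z)$. In the original variables, the law (4) is
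$$k_1(\mathbf z,\mathbf x)=F\mathbf z+\hat u\,\frac{\delta\big[\varepsilon Lh+\varepsilon\lambda h-\lambda h_{\rm r}(\mathbf z)\big]-h_{\rm r}\big(f(\mathbf z)+g(\mathbf z)F\mathbf z\big)}{h_{\rm r}\big(g(\mathbf z)\hat u\big)} .\tag{6}$$
The denominator equals $(\lambda\delta)^{1-m}$ at the origin. So $k_1$ is smooth on a neighborhood of the origin that does not depend on $\varepsilon$, and a cutoff extends it to $\mathbb R^d$. This proves the local statement.

On that neighborhood, uniformly in $\mathbf x$,
$$k_1=K_1\mathbf z+O(|\mathbf z|^2)+O(\varepsilon).\tag{7}$$
The matrix $A+BK_1$ is similar to $\delta\mathsf A$ and is therefore Hurwitz.

*Global coupling.* Let $k_0$ stabilize the origin globally, and set $K_0=Dk_0(0)$. We must join $k_0$ to $k_1$ without creating another attractor. This is a problem of uniting local and global controllers [20]. We solve it with two standard tools: a convex parametrization of stabilizing gains [21] and an implicitly defined Lyapunov function [22].

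For $i=0,1$, let $Y_i>0$ solve $(A+BK_i)Y_i+Y_i(A+BK_i)^{\mathsf T}=-I$. For $s\in[0,1]$, define
$$Y_s=(1-s)Y_0+sY_1,\qquad K_s=\big[(1-s)K_0Y_0+sK_1Y_1\big]Y_s^{-1}.$$
The same Lyapunov equation then holds for every $s$. With $P_s=Y_s^{-1}$, it reads
$$2\mathbf z^{\mathsf T}P_s(A+BK_s)\mathbf z=-|P_s\mathbf z|^2 .$$
By compactness of $[0,1]$, there are $\gamma,\theta,r_1>0$ such that, for every $s$,
$$|\mathbf z|\le r_1\ \text{ and }\ |u-K_s\mathbf z|\le\theta|\mathbf z|\quad\Longrightarrow\quad 2\mathbf z^{\mathsf T}P_s(f+gu)\le-\gamma|\mathbf z|^2 .\tag{8}$$

Choose a smooth function $s(\rho)\in[0,1]$ equal to $1$ for $\rho\le\rho_1$ and to $0$ for $\rho\ge\rho_0$. If $\rho_0-\rho_1$ is large, its slope can be made so small that
$$\Theta(\mathbf z,\rho)=\ln\big(\mathbf z^{\mathsf T}P_{s(\rho)}\mathbf z\big)-\rho$$
satisfies $-\frac32\le\partial_\rho\Theta\le-\frac12$. The equation $\Theta=0$ then has a unique smooth solution $\rho=V(\mathbf z)$ for $\mathbf z\neq0$. The ratio $e^V/|\mathbf z|^2$ lies between two positive constants that depend only on the family $P_s$.

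Wherever the hypotheses of (8) hold with $s=s(V(\mathbf z))$, implicit differentiation gives
$$\dot V=\frac{2\mathbf z^{\mathsf T}P_s\dot{\mathbf z}}{(-\partial_\rho\Theta)\,\mathbf z^{\mathsf T}P_s\mathbf z}\le-\gamma_1\tag{9}$$
for a constant $\gamma_1>0$.

Now lower $\rho_0$ and $\rho_1$ by the same amount until, on $\{V\le\rho_0+2\}$:

- $|\mathbf z|\le r_1$ and $k_1$ is defined;
- $|k_0-K_0\mathbf z|\le\theta|\mathbf z|$;
- the quadratic term in (7) is at most $\theta|\mathbf z|/2$.

Define the coupling by
$$k=\begin{cases}k_0, & V\ge\rho_0+1,\\ K_{s(V)}\mathbf z, & \rho_1\le V\le\rho_0,\\ k_1, & V\le\rho_1-1\ \text{ or }\ \mathbf z=0.\end{cases}$$
In each of the two gaps, take a convex combination of the adjacent laws with smooth weights depending on $V$. By (7), the hypotheses of (8) hold wherever $V\le\rho_0+2$ and $|\mathbf z|\ge C_1\varepsilon$, with $C_1$ independent of $\varepsilon$.

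Every solution follows the flow of $k_0$ until it enters $\{V\le\rho_0+1\}$, which it must do. By (9), it then reaches the ball $|\mathbf z|\le C_1\varepsilon$. Afterwards, $V$ cannot exceed its maximum over that ball, so $|\mathbf z|\le C_2\varepsilon$, with $C_2$ independent of $\varepsilon$.

In the variable $\zeta$, this last region is a fixed compact set, which we include in $\Omega$. For small $\varepsilon$, we have $k=k_1$ on $\varepsilon T\Omega$. The lemma then gives $\mathbf z(t)-G(\mathbf x(t))\to0$. ∎

The construction also preserves the organization of periodic orbits. When $m=d=3$ and $E$ is close enough to $J_3$, the segment joining these two maps consists of embeddings of $\mathcal K$. The synchronized periodic orbits therefore have the same knot types and linking numbers as in the differential embedding of the drive, up to a mirror image.

As an example, the Rössler system is observable of order three from its variable $y$ [5]. By Sec. II A, it can drive the Sprott A system actuated on $\dot y$ into global type-I synchronization at natural speed. This response is nowhere flat.

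### C. A repelling point driving any response

We prove that (i) implies (ii) with one test drive. Let $C_\pm$ be the companion matrices of $(s\mp1)^n$. Let $\vartheta$ be a compactly supported smooth function equal to one near $0\in\mathbb R^n$, and set
$$X(\mathbf x)=C_-\mathbf x+\vartheta(\mathbf x)(C_+-C_-)\mathbf x,\qquad h=x_1 .$$
The two matrices differ only in their last row, so $J_n$ is the identity. For $\mathcal K$, take a sublevel set of a quadratic Lyapunov function of $C_-$ whose interior contains the support of $\vartheta$. This set is compact and forward invariant.

Suppose that a coupling $k$ gives type I. Put $\mathbf z^*=G(0)$, $k_0=k(\cdot,0)$ and $u^*=k_0(\mathbf z^*)$, and consider the drive trajectory $\mathbf x\equiv0$. By (a), $(\mathbf z^*,u^*)$ is an equilibrium. By (b), it is exponentially stable under $k_0$, so the Jacobian $A_0=A+B\,Dk_0(\mathbf z^*)$ is Hurwitz [17]. If the synchronization is global, $k_0$ stabilizes it globally.

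It remains to bound the rank. By (a), near the origin,
$$\delta\,DG(\mathbf x)X(\mathbf x)=f(G(\mathbf x))+g(G(\mathbf x))\,k(G(\mathbf x),\mathbf x).$$
Since $X(0)=0$ and $DG$ is continuous, the left side is differentiable at $0$. With $\Pi=DG(0)$, we obtain
$$\delta\,\Pi C_+=A_0\Pi+B\,\partial_{\mathbf x}k(\mathbf z^*,0).$$

Let $\mathcal C$ be the range of $(B,AB,\dots,A^{d-1}B)$. It contains the range of $B$ and is invariant under $A_0$. Let $\pi$ be the projection onto $\mathbb R^d/\mathcal C$, and let $\bar A_0$ be the induced map, which is Hurwitz. Then
$$\delta\,\pi\Pi\,C_+=\bar A_0\,\pi\Pi,$$
and consequently
$$(\bar A_0-\delta I)^n\pi\Pi=\delta^n\pi\Pi\,(C_+-I)^n=0 .$$
Since $\delta>0$, the map $\bar A_0-\delta I$ is invertible, so $\pi\Pi=0$. The injective map $\Pi$ thus takes its values in $\mathcal C$, and $m=\dim\mathcal C\ge n$. This completes the proof of Theorem 1. ∎

### D. A slow system driving a response along its equilibria

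When the Kalman rank is full along an arc of equilibria, the small amplitude can be traded for a slow drive.

**Theorem 2.** *Let the response have one actuator and a smooth family of equilibria $(\mathbf z^*(s),u^*(s))$ of Kalman rank $d$. Suppose that $\mathbf z^*$ embeds an open interval $I$ in $\mathbb R^d$. Let the drive be observable of order $d$, with $h(\mathcal K)\subset I$, and let $\epsilon_0>0$. For every sufficiently small $\delta$, a coupling that uses only $h$ and $Lh$ gives type-I synchronization with*
$$h_{\rm r}(\mathbf z^*(s))=s\ \text{ near }h(\mathcal K),\qquad h_{\rm r}\circ G=h,\qquad |G-\mathbf z^*\circ h|<\epsilon_0\ \text{ on }\mathcal K .$$

The coordinates in the proof are a form of approximate linearization about equilibria [23]. We derive the version that we need.

*Proof.* Let $\Gamma$ be the arc. Choose a smooth nonzero covector $c(s)$ annihilating $B,AB,\dots,A^{d-2}B$ at $\mathbf z^*(s)$. Then $cA^{d-1}B\ne0$. The rows $c,cA,\dots,cA^{d-1}$ are independent, because their product with the Kalman matrix is antitriangular with a nonzero antidiagonal.

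Differentiating the equilibrium equation gives $A\,\partial_s\mathbf z^*=-B\,\partial_su^*$. Hence $cA^j\partial_s\mathbf z^*=0$ for $1\le j\le d-1$. Since $\partial_s\mathbf z^*\ne0$, it follows that $c\,\partial_s\mathbf z^*\neq0$. We normalize this product to one. A tubular neighborhood with fibers $\ker c(s)$ provides a function $y_1$ such that $y_1=s$ and $dy_1=c(s)$ at $\mathbf z^*(s)$.

Let $u_0(\mathbf z)$ be any smooth extension of $u^*$ from $\Gamma$. The field $f_0=f+gu_0$ vanishes on $\Gamma$. Define
$$y_j=L_{f_0}^{j-1}y_1,\qquad \gamma_j=L_gy_j,\qquad \varrho=L_{f_0}^dy_1 .$$
On $\Gamma$, for $j\le d$, we have $dy_j=c(A+B\,du_0)^{j-1}=cA^{j-1}$. After shortening $I$ slightly, $(y_1,\dots,y_d)$ are therefore coordinates near $\Gamma$, in which $\Gamma$ is given by $y_2=\dots=y_d=0$. On $\Gamma$, the functions $\varrho,\gamma_1,\dots,\gamma_{d-1}$ vanish and $\gamma_d$ does not.

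We now improve $u_0$. Let $\mathfrak m^i$ denote the functions whose derivatives of order below $i$ vanish on $\Gamma$. The Lie derivative along any field that vanishes on $\Gamma$ preserves $\mathfrak m^i$. Suppose that $\varrho\in\mathfrak m^i$ with $i\ge1$, and replace $u_0$ with $u_0-\varrho/\gamma_d$. The new field $\tilde f_0$ still vanishes on $\Gamma$, and
$$L_{\tilde f_0}y_j=y_{j+1}-\varrho\,\frac{\gamma_j}{\gamma_d}\in y_{j+1}+\mathfrak m^{i+1}\quad(j<d),\qquad L_{\tilde f_0}y_d=0 .$$
Induction on $j$ gives $L_{\tilde f_0}^{j-1}y_1\in y_j+\mathfrak m^{i+1}$ for $j\le d$, and then $L_{\tilde f_0}^dy_1\in\mathfrak m^{i+1}$. After $d$ such steps, recomputing the coordinates each time, we have $\varrho\in\mathfrak m^{d+1}$.

Set $u=u_0+\delta^d\nu/\gamma_d$ and $y_j=\delta^{j-1}\eta_j$. The response becomes
$$\eta_j'=\eta_{j+1}+\delta^{d-j}\,\frac{\gamma_j}{\gamma_d}\,\nu\quad(j<d),\qquad \eta_d'=\nu+\delta^{-d}\varrho .$$
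By Taylor's formula, $\varrho$ is a sum of monomials of degree $d+1$ in $y_2,\dots,y_d$ with smooth coefficients. All the remainders are thus $O(\delta)$ in $C^2$ on compact subsets of $I\times\mathbb R^{d-1}$.

Shift $s$ and $h$ by a common constant so that $0\in I$. Take the cutoff of Sec. II close enough to $\mathcal K$ that $h$ takes all its values in a compact subinterval of $I$. The lemma now applies with $m=d$ and $\mu=\delta$. We take $h_{\rm r}=\psi(\eta)$, which equals $s$ on $\Gamma$, and extend the sensor and the coupling by cutoffs.

In the coordinates $y$, the synchronization map is $G=(E_1,\delta E_2,\dots,\delta^{d-1}E_d)$, where the $E_j$ now denote the components of $E$. It is arbitrarily close to $(h,0,\dots,0)$ when $\lambda$ is large and then $\delta$ is small. ∎

The parabola of Sec. II A is unbounded. The nowhere-flat Sprott A response can therefore follow a sufficiently slow Rössler drive at any prescribed amplitude.

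### E. Rössler driving Sprott A, Hénon-Heiles and Lorenz

For folded responses, no small parameter is needed. An offset moves the synchronized state away from the singular set $v=0$, and the coupling below remains smooth across that set.

**Theorem 3.** *Let the response be folded, let the drive be observable of order $d$, and take $\delta=1$. For every sufficiently large $w_0$, a smooth coupling gives global type-I synchronization with $h_{\rm r}=w+w_0$ and $h_{\rm r}\circ G=h$.*

*Proof.* Let $M_0=\sup|h|$ and $M_r=\sup|L^rh|$. Take $w_0$ so large that
$$Q(w)\ge M_r+3\qquad\text{for }w\le1-w_0+M_0 .$$
Choose a smooth function $S$ with $S(0)=0$, $S'>0$ and $S>-1$, growing fast enough that
$$S(e)\ge M_r+2-\min_{|s|\le M_0}Q(e-w_0+s)\qquad\text{for }e\ge1 .$$
Put $e=w+w_0-h$ and
$$W=Q(w)-L^rh+S(e)+(r-1)\tanh\dot e .$$
The choice of $w_0$ gives $W\ge1$ when $e\le1$, and the choice of $S$ gives $W\ge1$ when $e\ge1$. So $v_0=\sqrt W$ is smooth everywhere. It depends only on $w,\dots,w^{(r-1)}$ and $\mathbf x$. With $\chi_1=v-v_0$, Eq. (2) gives
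$$e^{(r)}=-S(e)-(r-1)\tanh\dot e-\chi_1(v+v_0).\tag{10}$$

We proceed by backstepping [17]. Define
$$\chi_2=\dot\chi_1+\chi_1-e^{(r-1)}(v+v_0).$$
This is $\dot v$ plus a smooth function of $w,\dots,w^{(r-1)},v$ and $\mathbf x$. Hence, for each $\mathbf x$, the errors $(e,\dots,e^{(r-1)},\chi_1,\chi_2)$ are global coordinates for the response. Moreover, $\dot\chi_2$ is $a_1u$ plus a smooth function of $(\mathbf z,\mathbf x)$. The requirement
$$\dot\chi_2=-\chi_2-\chi_1$$
therefore defines a smooth coupling on the whole state space.

Let $V=V_0+\frac12(\chi_1^2+\chi_2^2)$, with $V_0=\frac12e^2$ for $r=1$ and $V_0=\int_0^eS+\frac12\dot e^2$ for $r=2$. This function is positive definite and proper in the errors. The cross terms cancel in its derivative, which leaves
$$\dot V=-\chi_1^2-\chi_2^2-\begin{cases}eS(e),&r=1,\\ \dot e\tanh\dot e,&r=2.\end{cases}$$

Since $\mathcal K$ is compact, all solutions are bounded. On an invariant set where $\dot V=0$, all the errors vanish. For $r=2$, this follows because $\dot e\equiv0$ and (10) force $S(e)=0$. LaSalle's principle, applied to the autonomous coupled system, shows that the errors tend to zero from every initial state.

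We next check (b). For $r=1$, $\dot V$ is bounded above by a negative definite quadratic form near zero error. For $r=2$, the derivative of $V+\theta e\dot e$ is, up to cubic terms,
$$-\dot e^2-\chi_1^2-\chi_2^2+\theta\big[\dot e^2-S'(0)e^2-e\dot e-e\chi_1(v+v_0)\big].$$
The factor $v+v_0$ is bounded near zero error, so this form is negative definite for small $\theta>0$, uniformly on $\mathcal K$. In both cases the errors decay exponentially near zero, and they are uniformly comparable there to the distance from the zero-error state.

That state defines $G$, through
$$w^{(j)}=L^j(h-w_0)\quad(j<r),\qquad v=\sqrt{Q(h-w_0)-L^rh},\qquad \dot v=Lv .$$
It satisfies (a) and (c). Let $\Phi(\mathbf z)=(w+w_0,\dot w,\dots,w^{(r+1)})$, which by (2) is a smooth function of the response state alone. Then $\Phi\circ G=J_d$. Since $J_d$ embeds $\mathcal K$, so does $G$. ∎

Let $\xi$ be any nonzero multiple of the Rössler variable $y$. It gives observability of order three, and hence of order four, so Theorem 3 applies to the three folded responses of Sec. II. From every initial condition, the Sprott A system actuated on $\dot x$ converges to the state
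$$w=z-y=\xi-w_0,\qquad y=\frac{\sqrt{w^2+4(1+\beta)(\alpha-\dot\xi)}-w}{2(1+\beta)},\qquad x=yz-\dot y .$$
Likewise, the Hénon-Heiles system with one actuator converges to
$$y=\xi-w_0,\qquad x=\sqrt{y^2-y-\ddot\xi}.$$

## IV. Conclusion

Flatness is sufficient for type-I generalized synchronization, but it is not necessary. The highest observability order up to which a response can copy every drive, slowed down if needed, equals the largest Kalman rank among its stabilizable equilibria. For global synchronization, the same statement holds with globally stabilizable equilibria. Neither the dimension nor the number of actuators is restricted, so the criterion also applies to a network regarded as one response.

The two responses that caused difficulty in Ref. [5] are now covered. The Sprott A system can serve as a response, and the Hénon-Heiles system needs only one actuator. In both cases the conjugacy is exact and globally attracting, at any amplitude and at the natural speed of the drive.

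Three limits remain. The equivalence concerns $C^1$ conjugacy with all drives of a given order, and a particular drive may require less of the response. The admissible values of $\varepsilon$ in Theorem 1 and of $\delta$ in Theorem 2 are not estimated. Finally, as with the flat law, the couplings use the state and the equations of the response. The weaker types II–IV have not been addressed here.
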